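\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\per}{{\rm per}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\title{The Thouless formula for ergodic non-hermitian Jacobi matrices:\\
density of states and exceptional volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For ergodic tridiagonal operators with complex coefficients, the eigenvalue distributions of the finite sections are shown to converge almost surely to the Laplacian of the Lyapunov exponent, once a sparse set of volumes is removed. No independence, regularity or arithmetic condition is needed. Nothing has to be removed unless the two Lyapunov exponents agree on an open set of energies, and an analytic quasiperiodic example shows that exceptional volumes do occur. Periodic boundary conditions and block operators are also treated.
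\hfill MSC2020: 47B36, 47B80, 37H15, 31A05
\end{abstract}

\section{Overview}
\label{sec-Intro}

The subject of this paper is the eigenvalue distribution of operators of the form
\begin{equation}
\label{eq-Ham}
(H\psi)_n\;=\;R_n\psi_{n-1}\,+\,V_n\psi_n\,+\,T_n\psi_{n+1}\;,
\qquad n\in\ZM\;,
\end{equation}
where $(R_n,V_n,T_n)_{n\in\ZM}$ is a stationary ergodic sequence of complex $L\times L$ matrices. No symmetry is imposed. The main case is $L=1$, which contains the Hatano-Nelson model \cite{HN} and the non-hermitian quasiperiodic Schr\"odinger operators. Let $H_N$ be the restriction of $H$ to the sites $1,\ldots,N$, and let $\nu_N$ be the probability measure giving equal weight to its $NL$ eigenvalues. The problem is to decide whether $\nu_N$ converges and to find the limit.

\vspace{.2cm}

For selfadjoint $H$ the limit is the density of states, and the Thouless formula expresses its logarithmic potential through Lyapunov exponents \cite{Tho,AS,CS}. Convergence is then a consequence of the stability of selfadjoint spectra under perturbations of finite rank. This stability is lost for non-hermitian matrices, and convergence has been proved for particular classes. Constant coefficients are covered by the theorems of Schmidt and Spitzer \cite{SS}, Hirschman \cite{Hir} and Widom \cite{Wid}. For $L=1$, Goldsheid and Khoruzhenko treated real coefficients which a scaling makes symmetric \cite{GK1}, and later independent complex coefficients \cite{GK2}, see also \cite{DJZ}. Wang, Wang, You and Zhou \cite{WWYZ} obtained a Thouless formula for a class of analytic quasiperiodic Schr\"odinger operators. These results draw on hidden selfadjointness, independence or analyticity in the phase. To our knowledge, the problem has remained open for general ergodic coefficients, even for $L=1$. That something like ergodicity is needed can be seen from slowly varying coefficients, for which the eigenvalues follow quite different patterns \cite{GS,Sha}.

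\vspace{.2cm}

This work solves the problem for $L=1$. The starting point is the method by which Koekenbier and Schulz-Baldes \cite{KS} rederive Widom's theorem (see also \cite{KS2}). They expand the characteristic polynomial in the $L$th exterior power of the transfer matrix. Wherever the middle two eigenvalues of the transfer matrix have different moduli, one term dominates, provided that its coefficient does not vanish. That coefficient is an analytic function of the energy. Its non-triviality is part of their Hypothesis~D, and is checked near infinity. For ergodic coefficients the same expansion holds in an Oseledets frame. The leading coefficient, however, now depends on $N$, is only measurable in the energy, and could be exponentially small. The new step is to close the chain to a ring, to retain only a fraction $t$ of the sites on either side of the junction, and to let $t$ tend to $0$. Any exponential loss then produces a subharmonic function which switches between two prescribed functions. For $L=1$, an energy estimate shows that no such switching is possible.

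\vspace{.2cm}

Let us now state the results. The following is assumed throughout.

\vspace{.2cm}

\noindent {\bf Hypothesis A:} {\it The matrices $R_n$ and $T_n$ are invertible, and $\EM\log K_0<\infty$ for}
$$
K_n\;=\;2+\|V_n\|+\|R_n\|+\|T_n\|+\|R_n^{-1}\|+\|T_n^{-1}\|\;.
$$

\noindent The transfer matrices at energy $E\in\CM$ are
\begin{equation}
\label{eq-Transfer}
\Tt^E_n\;=\;
\begin{pmatrix}
(E\,\one-V_n)T_{n-1}^{-1} & -R_n\\ T_{n-1}^{-1} & 0
\end{pmatrix}\;.
\end{equation}
Denote their Lyapunov exponents by $\gamma_1(E)\geq\ldots\geq\gamma_{2L}(E)$. Further set $\tau=\EM\log|\det T_0|$ and $\rho=\EM\log|\det R_0|$, as well as
$$
g\;=\;\tau+\gamma_1+\ldots+\gamma_L\;,
\qquad
\nu\;=\;\frac{1}{2\pi L}\,\Delta g\;,
\qquad
\Lambda\;=\;\big\{E\in\CM\,:\,\gamma_L(E)=\gamma_{L+1}(E)\big\}\;.
$$
For constant coefficients, $\Lambda$ is the set of the same name in \cite{KS}. By Lemma~\ref{lem-Lyap} below, $\nu$ is a probability measure without atoms and
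\begin{equation}
\label{eq-Thouless}
g(E)\;=\;L\int\nu(dE')\,\log|E-E'|\;.
\end{equation}
Hence the Thouless formula amounts to the statement that $\nu_N$ tends to $\nu$. Convergence of measures always means weak convergence.

\begin{theorem}
\label{thm-Main}
Let $L=1$. Then almost surely the following holds.
\begin{enumerate}
\item[{\rm (i)}] For every neighborhood $\Uu$ of $\nu$,
$$
\#\{N\leq M\,:\,\nu_N\not\in\Uu\}\;=\;\Oo(\log M)\qquad\mbox{as }M\to\infty\;.
$$
In particular, $\nu_N\to\nu$ along a set of integers of density one, and in Ces\`aro mean.
\item[{\rm (ii)}] If $\Lambda$ has empty interior, then $\nu_N\to\nu$ along all integers.
\end{enumerate}
\end{theorem}

The exceptional volumes in (i) cannot be dispensed with, not even for analytic quasiperiodic coefficients or after averaging.

\begin{theorem}
\label{thm-Counter}
Let $L=1$, $V_n=0$, $T_n=1$ and $R_n=e^{2\pi\imath(n\alpha+\theta)}$. For a dense $G_\delta$-set of irrational $\alpha$, the sequence $\nu_N$ diverges for every $\theta$, and so does its average over $\theta$.
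\end{theorem}

Next let $H_N^\per$ be obtained from $H_N$ by adding the entry $R_1$ at position $(1,N)$ and the entry $T_N$ at position $(N,1)$. Its eigenvalue distribution is denoted by $\nu_N^\per$. The following extends the limit law of \cite{GK1} for the Hatano-Nelson model to complex ergodic coefficients.

\begin{theorem}
\label{thm-Per}
Let $L=1$ and $\eta=\max\{\rho,\tau\}$. If the level set $\{g=\eta\}$ has empty interior, then almost surely
$$
\lim_{N\to\infty}\nu_N^\per\;=\;\frac{1}{2\pi}\,\Delta\max\{g,\eta\}\;.
$$
For any given model, the assumption holds after the scaling $(R_n,T_n)\mapsto(s^{-1}R_n,sT_n)$ for all but countably many $s>0$.
\end{theorem}

For $L\geq 2$, Theorem~\ref{thm-Main} is false already for constant coefficients, see Example~\ref{ex-Block}. What remains true is the following ergodic version of Widom's theorem.

\begin{theorem}
\label{thm-Block}
Let $L\geq 1$. Suppose that $\Lambda$ is contained in a closed set of Lebesgue measure zero with connected complement. Then $\nu_N\to\nu$ almost surely.
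\end{theorem}

Section~\ref{sec-Setup} collects the properties of transfer matrices and Lyapunov exponents and derives the ergodic form of Widom's formula. Section~\ref{sec-Leading} controls its leading coefficient. Theorems~\ref{thm-Main}, \ref{thm-Per} and \ref{thm-Block} are deduced in Section~\ref{sec-Limits}. Section~\ref{sec-Applications} turns to concrete models and contains the proof of Theorem~\ref{thm-Counter}.

\section{Set-up and basic properties}
\label{sec-Setup}

This section fixes notation and assembles the standard facts used later on.

\subsection{Transfer matrices and determinants}

Let $\xi=e_1\wedge\ldots\wedge e_L\in\Ext^L\CM^{2L}$ be the unit vector representing the Dirichlet boundary condition. For $m\leq n$ set
$$
\Tt^E_{n,m}\;=\;\Tt^E_n\cdots\Tt^E_{m+1}\;,
\qquad
A^E_n\;=\;\det(T_{n-1})\,\Ext^L\Tt^E_n\;,
\qquad
A^E_{n,m}\;=\;A^E_n\cdots A^E_{m+1}\;.
$$
Furthermore, $D_{n,m}(E)$ denotes the determinant of $E\,\one-H$ restricted to the sites $m+1,\ldots,n$, with $D_{m,m}=1$. Thus $D_{N,0}$ is the characteristic polynomial of $H_N$.

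\begin{lemma}
\label{lem-Det}
One has $D_{n,m}(E)=\langle\xi|A^E_{n,m}|\xi\rangle$. The matrices
$$
A^E_n-E^L\,|\xi\rangle\langle\xi|\;,\qquad \Ext^{L-1}\Tt^E_n\;,\qquad \Ext^{L+1}\Tt^E_n
$$
are polynomials in $E$ of degree at most $L-1$. Their norms are at most $Z_n(1+|E|)^{L-1}$, where $Z_n=(K_{n-1}K_n)^C$ and $C$ depends only on $L$.
\end{lemma}

\noindent {\bf Proof.}
Let $X_n$ be the upper left block of $\Tt^E_{n,m}$. For large $|E|$ the Schur complements $S_{m+1}=E\,\one-V_{m+1}$ and $S_n=E\,\one-V_n-R_nS_{n-1}^{-1}T_{n-1}$ are well-defined, and $D_{n,m}=\prod_{j=m+1}^n\det S_j$. Induction based on \eqref{eq-Transfer} gives $X_n=S_nT_{n-1}^{-1}X_{n-1}$. Taking determinants proves the first claim.

The energy enters $\Tt^E_n$ only through the term $E\,T_{n-1}^{-1}$ in the upper left block. A minor can therefore have degree $L$ only if it contains the first $L$ rows and the first $L$ columns. Among the minors of size $L$, this singles out the one belonging to $\xi$. For a minor of size $L+1$, the coefficient of $E^L$ is a multiple of an entry of the lower right block, and hence vanishes. The norm bounds follow by expanding the minors.
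\hfill $\Box$

\vspace{.2cm}

For $L=1$, write $w_n=T_{n-1}R_n$. Then
\begin{equation}
\label{eq-Scalar}
A^E_n\;=\;\begin{pmatrix}E-V_n & -w_n\\ 1 & 0\end{pmatrix}\;,
\qquad
A^E_{N,0}\;=\;\begin{pmatrix}D_{N,0} & -w_1D_{N,1}\\ D_{N-1,0} & -w_1D_{N-1,1}\end{pmatrix}\;.
\end{equation}

\subsection{Subharmonic functions and Lyapunov exponents}

The mean of a function $f$ over the circle $|E|=r$ is denoted by $\langle f\rangle_r$. Three classical facts will be used repeatedly. For the first one, see Theorem~4.1.9 in \cite{Hor}.

\begin{enumerate}
\item[(P1)] Let $f_N$ be subharmonic on $\CM$ and locally uniformly bounded above. Unless $f_N\to-\infty$ locally uniformly, a subsequence converges in $L^1_\loc$ to a subharmonic function $f$. Along it, $\limsup_N\sup_Bf_N\leq\sup_Bf$ for every compact set $B$.
\item[(P2)] An inequality between subharmonic functions that holds almost everywhere on an open set holds everywhere on it. The means $\langle f\rangle_r$ of a subharmonic function are continuous and non-decreasing in $r$.
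\item[(P3)] A monic polynomial $p$ of degree $m$ satisfies $\langle\log|p|\rangle_r\geq m\log r$.
\end{enumerate}

Set $\Sigma_j=\gamma_1+\ldots+\gamma_j$ and $\Sigma_0=0$. Besides $g=\tau+\Sigma_L$, the function
\begin{equation}
\label{eq-gStar}
g_*\;=\;g-\tfrac{1}{2}(\gamma_L-\gamma_{L+1})\;=\;\tau+\tfrac12(\Sigma_{L-1}+\Sigma_{L+1})
\end{equation}
will be needed. One has $g_*\leq g$ and $\Lambda=\{g=g_*\}$. Since $\Sigma_{2L}=\rho-\tau$, the function $g_*$ is the constant $\frac12(\rho+\tau)$ if $L=1$.

\begin{lemma}
\label{lem-Lyap}
The functions $g$ and $g_*$ are subharmonic and locally bounded, and
\begin{equation}
\label{eq-Growth}
\lim_{r\to\infty}\big(\langle g\rangle_r-L\log r\big)\;=\;0\;,
\qquad
g_*(E)\;\leq\;(L-1)\log(1+|E|)+C\;.
\end{equation}
Moreover, $\nu$ is a probability measure without atoms and \eqref{eq-Thouless} holds.
\end{lemma}

\noindent {\bf Proof.}
As in \cite{CS}, the subharmonic functions $\frac1n\EM\log\|\Ext^j\Tt^E_{n,0}\|$ decrease to $\Sigma_j$ along $n=2^i$. Also $\Sigma_j\geq\frac{j}{2L}(\rho-\tau)$. Thus $\Sigma_j$ is subharmonic and locally bounded, and so are $g$ and $g_*$. Lemma~\ref{lem-Det} gives the bound on $g_*$, and together with dominated convergence also
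$$
g(E)\;\leq\;\EM\log\big(|E|^L+Z_1(1+|E|)^{L-1}\big)\;=\;L\log|E|+o(1)\;,\qquad |E|\to\infty\;.
$$
On the other hand, $\|A^E_{n,0}\|\geq|D_{n,0}(E)|$ and (P3) imply $\langle g\rangle_r\geq L\log r$. This proves \eqref{eq-Growth}.

Jensen's formula reads $\langle g\rangle_r-\langle g\rangle_1=L\int_1^r\nu(\{|E|\leq x\})\frac{dx}{x}$. It now shows that $\nu$ has mass $1$ and a finite logarithmic moment. The difference of the two sides of \eqref{eq-Thouless} is harmonic. The circle means of its positive part are $\Oo(\log r)$, so it is constant. Its own circle means tend to $0$, so it vanishes. Finally, an atom of $\nu$ would force $g=-\infty$ at that point.
\hfill $\Box$

\subsection{Widom's formula in an Oseledets frame}
\label{sec-Widom}

Call a realization of the coefficients {\it typical} if the Birkhoff averages of $\log K_n$, $\log|\det R_n|$ and $\log|\det T_n|$ converge to their expectations and, for Lebesgue almost every $E$,
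\begin{equation}
\label{eq-Regular}
\lim_{n\to\infty}\frac1n\log\big\|\Ext^j\Tt^E_{n,0}\big\|\;=\;\Sigma_j(E)\;,\qquad j=1,\ldots,2L\;.
\end{equation}
By the theorems of Birkhoff, Furstenberg-Kesten and Fubini, almost every realization is typical. One typical realization is fixed until the end of Section~\ref{sec-Limits}, and all further arguments are deterministic. Note that $\log K_n=o(n)$.

\begin{lemma}
\label{lem-Frame}
If $E$ satisfies \eqref{eq-Regular}, there are matrices $P_n$ and numbers $\lambda_{n,j}>0$ with
$$
\Tt^E_{n,0}\;=\;P_n\,\diag(\lambda_{n,1},\ldots,\lambda_{n,2L})\,P_0^{-1}\;,
\qquad
\log\lambda_{n,j}\;=\;n\gamma_j+o(n)\;,
\qquad
\log\|P_n^{\pm1}\|\;=\;o(n)\;.
$$
\end{lemma}

\noindent {\bf Proof.}
The deterministic Oseledets theorem (\cite{Rue}, Proposition~1.3) states that \eqref{eq-Regular} and $\limsup_n\frac1n\log\|\Tt^E_n\|\leq 0$ imply the existence of a basis of unit vectors $x_j$ with $\frac1n\log\|\Tt^E_{n,0}x_j\|\to\gamma_j$. Let $\lambda_{n,j}=\|\Tt^E_{n,0}x_j\|$, and let $P_n$ have the columns $\Tt^E_{n,0}x_j/\lambda_{n,j}$. Then $\|P_n\|$ is bounded, and $|\det P_n|=e^{o(n)}$ by \eqref{eq-Regular} for $j=2L$. The bound on $P_n^{-1}$ follows.
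\hfill $\Box$

\vspace{.2cm}

For subsets $I\subset\{1,\ldots,2L\}$ of cardinality $L$, set
$$
G_{n,I}\;=\;\prod_{m=0}^{n-1}\det T_m\,\prod_{j\in I}\lambda_{n,j}\;,
\qquad
g_I\;=\;\tau+\sum_{j\in I}\gamma_j\;,
\qquad
Q_n\;=\;\Ext^LP_n\;.
$$
Then $|G_{n,I}|=e^{ng_I+o(n)}$ and
\begin{equation}
\label{eq-Diag}
A^E_{n,m}\;=\;Q_n\,\diag\big(G_{n,I}/G_{m,I}\big)\,Q_m^{-1}\;.
\end{equation}
For $I_0=\{1,\ldots,L\}$ one has
\begin{equation}
\label{eq-Gap}
g_{I_0}\;=\;g\;,\qquad g_I\;\leq\;g-(\gamma_L-\gamma_{L+1})\;=\;2g_*-g\quad\mbox{for }I\not=I_0\;.
\end{equation}

A {\it boundary condition} is a sequence of linear maps $B_N$ on $\Ext^L\CM^{2L}$, independent of $E$, with $\langle\xi|B_N|\xi\rangle=1$ and $\log\|B_N\|=o(N)$. By Lemma~\ref{lem-Det},
$$
F_N(E)\;=\;\Tr\big(B_NA^E_{N,0}\big)
$$
is a monic polynomial of degree $NL$. The choice $B_N=|\xi\rangle\langle\xi|$ gives $F_N=D_{N,0}$. From \eqref{eq-Diag} one obtains
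\begin{equation}
\label{eq-WidomFormula}
F_N\;=\;\sum_I\,G_{N,I}\;q^N_{I,I}\;,
\qquad
q^N\;=\;Q_0^{-1}B_NQ_N\;.
\end{equation}
This is the counterpart of Widom's formula as derived in \cite{KS}. All entries of $q^N$ are at most $e^{o(N)}$. What is missing is a lower bound on $q^N_{I_0,I_0}$.

\vspace{.2cm}

A {\it limit potential} is a subharmonic function $v$ which is the $L^1_\loc$-limit of a subsequence of $\frac1N\log|F_N|$. These functions are locally uniformly bounded above by Lemma~\ref{lem-Det}. Hence (P1) and (P3) show that every subsequence has a further subsequence converging to a limit potential. If $v=g$, the normalized zero counting measures of $F_N$ converge to $\nu$ along that subsequence. Indeed, they converge as distributions, and $\nu$ has mass $1$.

\section{The leading coefficient of Widom's formula}
\label{sec-Leading}

The aim is to show that limit potentials agree with $g$ outside of $\Lambda$.

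\subsection{A dichotomy}

\begin{proposition}
\label{prop-Dichotomy}
Let $v$ be a limit potential. Then $v\leq g$, and there is a subharmonic function $h$ with $\langle h\rangle_r\geq L\log r$ for all $r>0$ such that, almost everywhere,
$$
h\;=\;g\quad\mbox{on }\{v=g\}\;,\qquad\qquad h\;=\;g_*\quad\mbox{on }\{v<g\}\;.
$$
\end{proposition}

\noindent {\bf Proof.}
Pass to a subsequence along which $\frac1N\log|F_N|\to v$ almost everywhere. Formula \eqref{eq-WidomFormula} gives $v\leq g$ almost everywhere, hence everywhere by (P2). Set $\kappa=g-v$. Fix $t\in(0,\frac12)$, write $k=\lfloor tN\rfloor$, and introduce
$$
Y^E_N\;=\;A^E_{k,0}\,B_N\,A^E_{N,N-k}\;,
\qquad
h_{t,N}(E)\;=\;\max\Big\{\frac{1}{2k}\log\|Y^E_N\|\,,\,g_*(E)\Big\}\;.
$$
The functions $h_{t,N}$ are subharmonic. They are locally uniformly bounded by Lemma~\ref{lem-Det}, because the sums of $\log Z_n$ over $1\leq n\leq k$ and over $N-k<n\leq N$ are both $\Oo(k)$. Again by Lemma~\ref{lem-Det}, $\langle\xi|Y^E_N|\xi\rangle$ is a monic polynomial of degree $2kL$. Thus (P3) gives
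\begin{equation}
\label{eq-Mean}
\langle h_{t,N}\rangle_r\;\geq\;L\log r\;.
\end{equation}

Let us compute the pointwise limit of $h_{t,N}$ at an energy $E$ for which \eqref{eq-Regular} holds and $\frac1N\log|F_N(E)|\to v(E)>-\infty$. By \eqref{eq-Diag}, the matrix $y=Q_k^{-1}Y^E_NQ_{N-k}$ has the entries $y_{I,J}=G_{k,I}\,q^N_{I,J}\,G_{N,J}/G_{N-k,J}$. Therefore
$$
|y_{I,J}|\;=\;|q^N_{I,J}|\;e^{k(g_I+g_J)+o(N)}\;.
$$
For $(I,J)\not=(I_0,I_0)$ this is at most $e^{2kg_*+o(N)}$ by \eqref{eq-Gap}. For the remaining entry, \eqref{eq-WidomFormula} and \eqref{eq-Gap} give
$$
\Big|\,q^N_{I_0,I_0}-\frac{F_N}{G_{N,I_0}}\Big|\;\leq\;e^{-2N(g-g_*)+o(N)}\;,
\qquad
\Big|\frac{F_N}{G_{N,I_0}}\Big|\;=\;e^{-N\kappa+o(N)}\;.
$$
As $k\leq N$, the error term contributes at most $e^{2kg_*+o(N)}$ to $y_{I_0,I_0}$. The main term contributes a number of modulus $e^{2kg-N\kappa+o(N)}$. Since $\log\|Y^E_N\|=\log\|y\|+o(N)$, it follows that
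$$
h_{t,N}(E)\;\longrightarrow\;h_t(E)\;=\;\max\Big\{g(E)-\frac{\kappa(E)}{2t}\,,\,g_*(E)\Big\}\;.
$$

By bounded convergence, this limit also holds in $L^1_\loc$. Now let $t\downarrow 0$. The functions $h_t$ lie between $g_*$ and $g$. They converge to $g$ where $\kappa=0$ and to $g_*$ where $\kappa>0$. Both the inequality $\Delta h_{t,N}\geq 0$ and, for almost every $r$, the bound \eqref{eq-Mean} survive the two limits in $L^1_\loc$. Hence the final limit agrees almost everywhere with a subharmonic function $h$, and the bound extends to all $r$ by (P2).
\hfill $\Box$

\subsection{Exclusion of the second alternative}

For $L=1$ the function $g_*$ is constant, so that $g-g_*$ is itself subharmonic. This is exploited through the next lemma. Its test function is the one familiar from proofs of Kato's inequality.

\begin{lemma}
\label{lem-Split}
Let $f$ and $f'$ be non-negative, locally bounded subharmonic functions on $\CM$. Suppose that at almost every point either $f'=f$ or $f'=0$. Then $u=f-f'$ agrees almost everywhere with a subharmonic function.
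\end{lemma}

\noindent {\bf Proof.}
A smooth subharmonic function $f\geq0$ satisfies $2|\nabla f|^2\leq\Delta(f^2)$. Mollification therefore shows that $f$ and $f'$, and hence $u$, lie in the Sobolev space $W^{1,2}_\loc$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. As $f'=0$ on $\{u>0\}$, one has almost everywhere
\begin{equation}
\label{eq-Grad}
\nabla u\;=\;\nabla f\quad\mbox{on }\{u>0\}\;,\qquad\qquad\nabla u\;=\;0\quad\mbox{on }\{u=0\}\;.
\end{equation}
Subharmonicity of $f$ implies $\int\nabla f\cdot\nabla\psi\leq0$ for every compactly supported $\psi\geq0$ in $W^{1,2}$. Choose $\psi=\phi\,\min\{u/\epsilon,1\}$ with a smooth, compactly supported $\phi\geq0$. Then \eqref{eq-Grad} gives
$$
\int\min\{u/\epsilon,1\}\;\nabla u\cdot\nabla\phi
\;\leq\;-\,\frac1\epsilon\int_{\{0<u<\epsilon\}}\phi\,|\nabla u|^2\;\leq\;0\;.
$$
In the limit $\epsilon\downarrow0$ one obtains $\int\nabla u\cdot\nabla\phi\leq0$, that is, $\Delta u\geq0$.
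\hfill $\Box$

\begin{proposition}
\label{prop-Scalar}
Let $L=1$ and let $v$ be a limit potential for some boundary condition. Then the open set $O=\{v<g_*\}$ is contained in $\Lambda$, and $v=g$ almost everywhere outside of $O$.
\end{proposition}

\noindent {\bf Proof.}
Let $h$ be given by Proposition~\ref{prop-Dichotomy}, and apply Lemma~\ref{lem-Split} to $f=g-g_*$ and $f'=h-g_*$. It shows that $g-h$ agrees almost everywhere with a non-negative subharmonic function. The circle means of that function are non-decreasing and at most $\langle g\rangle_r-\log r$, which tends to $0$ by \eqref{eq-Growth}. Hence $h=g$ almost everywhere. By the definition of $h$, this means that $v=g$ almost everywhere outside of $\Lambda$.

The set $O$ is open because $v$ is upper semicontinuous. On $O$ one has $v<g$, so that $g=g_*$ almost everywhere on $O$. By (P2) this holds everywhere on $O$, that is, $O\subset\Lambda$. Finally, on $\Lambda\setminus O$ one has $g_*\leq v\leq g=g_*$.
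\hfill $\Box$

\vspace{.2cm}

For $L\geq2$ the difference $g-g_*$ need not be subharmonic, and a connectedness argument takes the place of Lemma~\ref{lem-Split}. It uses the fine topology, the coarsest topology in which all subharmonic functions are continuous. Non-empty finely open sets have positive Lebesgue measure. Moreover, every connected open subset of $\CM$ is finely connected, by a theorem of Fuglede \cite{Fug}.

\begin{proposition}
\label{prop-Block}
Let $L\geq1$, and suppose that there is a connected open set $U\subset\CM\setminus\Lambda$ whose complement has Lebesgue measure zero. Then every limit potential is equal to $g$.
\end{proposition}

\noindent {\bf Proof.}
Let $h$ be given by Proposition~\ref{prop-Dichotomy}. The functions $g$, $g_*$ and $h$ are finite and finely continuous. The set on which $h$ differs from both $g$ and $g_*$ is thus finely open. It has measure zero, so it is empty. As $g>g_*$ on $U$, the finely open sets $U\cap\{h>g_*\}$ and $U\cap\{h<g\}$ form a partition of $U$. One of them must be empty.

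If the first one is empty, then $h=g_*$ almost everywhere, and hence everywhere. By \eqref{eq-Growth}, this contradicts $\langle h\rangle_r\geq L\log r$ for large $r$. Therefore $h=g$ on $U$. Consequently $v=g$ almost everywhere, and everywhere by (P2).
\hfill $\Box$

\section{Limits of the eigenvalue distributions}
\label{sec-Limits}

\subsection{Open boundary conditions}

In this section $F_N=D_{N,0}$, so that the zeros of $F_N$ are the eigenvalues of $H_N$.

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{thm-Main}(ii) and Theorem~\ref{thm-Block}.
If $L=1$ and $\Lambda$ has empty interior, the set $O$ in Proposition~\ref{prop-Scalar} is empty. Hence $g$ is the only limit potential. Under the assumption of Theorem~\ref{thm-Block}, the same is true by Proposition~\ref{prop-Block}. In both cases, every subsequence of $\nu_N$ has a further subsequence converging to $\nu$.
\hfill $\Box$

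\vspace{.2cm}

From now on let $L=1$. Inside $\Lambda$ the two terms of \eqref{eq-WidomFormula} have the same exponential size, and they may cancel on a whole disc. The next lemma shows that this can happen only for a lacunary set of volumes. For a closed disc $B$ of positive radius in the interior of $\Lambda$ and $c>0$, set
$$
\Nn(B,c)\;=\;\Big\{N\geq1\,:\,\sup_{E\in B}|D_{N,0}(E)|\leq e^{N(g_*-c)}\Big\}\;.
$$

\begin{lemma}
\label{lem-Lacunary}
There is a $\delta>0$ such that any two sufficiently large elements $N<N'$ of $\Nn(B,c)$ satisfy $N'\geq(1+\delta)N$.
\end{lemma}

\noindent {\bf Proof.}
One may assume $N'\leq2N$. Consider the identity
\begin{equation}
\label{eq-Casoratian}
D_{N,0}\,D_{N',1}\,-\,D_{N,1}\,D_{N',0}\;=\;w_2\cdots w_{N+1}\;D_{N',N+1}\;.
\end{equation}
To check it, set $D_{N,N+1}=0$. As functions of $N'$, both sides solve the same three-term recurrence and vanish at $N'=N$. They agree at $N'=N+1$, as one sees by taking the determinant of $A^E_{N+1,0}$ in \eqref{eq-Scalar}.

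The subharmonic functions $\frac1n\log\|A^E_{n,0}\|$ converge to $g$ almost everywhere, and $g=g_*$ on $B$. Hence (P1) and \eqref{eq-Scalar} give $\sup_B|D_{n,1}|\leq e^{ng_*+o(n)}$. Moreover, $|w_2\cdots w_{N+1}|=e^{2Ng_*+o(N)}$. Inserting these bounds into \eqref{eq-Casoratian} shows
$$
\sup_B\,|D_{N',N+1}|\;\leq\;e^{(N'-N)g_*-cN+o(N)}\;.
$$
On the other hand, $D_{N',N+1}$ is monic of degree $N'-N-1$. By Cauchy's estimate, the left hand side is at least $r^{N'-N-1}$, where $r$ is the radius of $B$. Thus $(N'-N)\,|g_*-\log r|\geq cN-o(N)$, which implies the claim.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{thm-Main}(i).
Let $\Nn_1,\Nn_2,\ldots$ be a list of the sets $\Nn(B,c)$ for which $c$ and the center and radius of $B$ are rational. By Lemma~\ref{lem-Lacunary}, each of them has $\Oo(\log M)$ elements below $M$. It therefore suffices to show that $\{N:\nu_N\not\in\Uu\}$ is covered, up to a finite set, by finitely many $\Nn_i$.

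Suppose that this is not so. Then there are $N_1<N_2<\ldots$ with $\nu_{N_j}\not\in\Uu$ and $N_j\not\in\Nn_1\cup\ldots\cup\Nn_j$. Let $v$ be a limit potential along this sequence. It differs from $g$ because $\nu_{N_j}\not\in\Uu$. By Proposition~\ref{prop-Scalar}, the open set $O=\{v<g_*\}\subset\Lambda$ is then non-empty. Choose a rational closed disc $B\subset O$. By upper semicontinuity there is a rational $c>0$ with $\sup_Bv<g_*-c$. Now (P1) shows that infinitely many $N_j$ lie in $\Nn(B,c)$. This set is one of the $\Nn_i$, a contradiction.

Convergence along a set of density one follows by a diagonal argument over a countable neighborhood base of $\nu$. It implies convergence in Ces\`aro mean.
\hfill $\Box$

\subsection{Periodic boundary conditions}

\noindent {\bf Proof} of Theorem~\ref{thm-Per}.
For $N\geq3$, expanding the determinant over permutations gives
\begin{equation}
\label{eq-PerDet}
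\det(E\,\one-H_N^\per)\;=\;F_N(E)\,-\,\prod_{n=1}^NT_n\,-\,\prod_{n=1}^NR_n\;,
\qquad
F_N\;=\;D_{N,0}-T_NR_1D_{N-1,1}\;.
\end{equation}
By \eqref{eq-Scalar}, the polynomial $F_N$ belongs to the boundary condition $B_N=\diag(1,T_N/T_0)$. Given any subsequence, pass to a further one along which $\frac1N\log|F_N|$ and $\frac1N\log|\det(E\,\one-H_N^\per)|$ converge in $L^1_\loc$ and almost everywhere. Call the subharmonic limits $v$ and $v^\per$. As $v\leq g$, one has $v^\per\leq\max\{g,\eta\}$.

Note that $\eta\geq g_*$. On $\{g>\eta\}$, Proposition~\ref{prop-Scalar} gives $v=g$ almost everywhere. There $F_N$ dominates in \eqref{eq-PerDet}, so that $v^\per=g$. The set $\{g<\eta\}$ can be non-empty only if $\rho\not=\tau$. On it exactly one of the two products dominates, so that $v^\per=\eta$ almost everywhere.

It follows that $g=\eta$ almost everywhere on the open set $\{v^\per<\eta\}$, and hence everywhere on it by (P2). By assumption this open set is thus empty. Altogether $v^\per=\max\{g,\eta\}$ almost everywhere. The measure $\frac1{2\pi}\Delta\max\{g,\eta\}$ has mass $1$ by Lemma~\ref{lem-Lyap} and Jensen's formula. This proves the convergence of $\nu_N^\per$.

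The scaling leaves $A^E_n$, and therefore $g$, unchanged. It replaces $\eta$ by $\max\{\rho-\log s,\tau+\log s\}$, a function of $s$ which takes every value at most twice. As only countably many level sets of $g$ can have interior points, the last claim follows.
\hfill $\Box$

\section{Applications to non-hermitian lattice models}
\label{sec-Applications}

This section first specializes the results to quasiperiodic potentials, and then shows that the restrictions in Theorems~\ref{thm-Main} and \ref{thm-Block} cannot be dropped.

\subsection{Quasiperiodic potentials}

Let $L=1$, $R_n=s^{-1}$, $T_n=s$ and $V_n=V(\theta+n\alpha)$. Here $\theta\mapsto\theta+\alpha$ is an ergodic translation of a torus, and $V$ is a complex measurable function with $\log(1+|V|)$ integrable. Then Hypothesis~A holds with $g_*=0$ and $\eta=|\log s|$. Hence the Thouless formula holds in the sense of Theorem~\ref{thm-Main}(i) for almost every $\theta$. This includes Liouville frequencies, discontinuous or unbounded $V$, and the regime of vanishing Lyapunov exponent.

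\begin{example}
{\rm
Let $V(\theta)=\sum_{|j|\leq m}v_je^{2\pi\imath j\theta}$ with $m\geq1$ and $b=\max\{|v_m|,|v_{-m}|\}>1$. Herman's bound \cite{Her} gives $g\geq\log b>0$, so that $\Lambda$ is empty. For every irrational $\alpha$ and almost every $\theta$, one therefore has $\nu_N\to\nu$ without exceptional volumes. If $|\log s|<\log b$, then $\nu_N^\per$ converges to the same measure by Theorem~\ref{thm-Per}.
}
\hfill $\diamond$
\end{example}

\subsection{A model with exceptional volumes}

The determinants of the model in Theorem~\ref{thm-Counter} satisfy the recurrence of the Rogers-Ramanujan continued fraction. The irregular behavior of that fraction for parameters on the unit circle is known from Lubinsky's work \cite{Lub}. The trace identity below is of the type found by Chambers \cite{Cha}.

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{thm-Counter}.
Assign degree $1$ to $E$ and degree $2$ to each $w_n=R_n$. Since $V_n=0$, both $D_{N,0}$ and $\Tr(A^E_{N,0})$ are homogeneous of degree $N$. In particular, changing $\theta$ merely rotates the spectrum of $H_N$ by an angle independent of $N$.

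Let first $\alpha=a/p$ be a reduced fraction with $p\geq2$, and set $\zeta=e^{2\pi\imath\alpha}$. The shift $n\mapsto n+1$ multiplies all $w_n$ by $\zeta$. It thus multiplies the coefficient of $E^{p-2j}$ in $\Tr(A^E_{p,0})$ by $\zeta^j$. By cyclicity it also leaves the trace unchanged. As $\zeta^j\not=1$ for $0<j\leq\frac p2$, one concludes that $\Tr(A^E_{p,0})=E^p$. The Cayley-Hamilton theorem now gives
$$
A^E_{2p,0}\;=\;(A^E_{p,0})^2\;=\;E^p\,A^E_{p,0}\,-\,\det(A^E_{p,0})\,\one\;.
$$
By \eqref{eq-Scalar}, the lower left entry of this identity reads $D_{2p-1,0}=E^p\,D_{p-1,0}$. Hence at least $p$ of the $2p-1$ eigenvalues of $H_{2p-1}$ vanish.

Let $W_p$ be the set of real $\alpha$ for which $H_{2p-1}$ has at least $p$ eigenvalues in the disc $\{|E|<\frac1p\}$. It is open, does not depend on $\theta$, and contains all reduced fractions with denominator $p$. By Baire's theorem, the irrational numbers in $\bigcap_m\bigcup_{p\geq m}W_p$ form a dense $G_\delta$-set. Fix such an $\alpha$. Then there is a sequence of volumes $N=2p-1$ along which every limit point of $\nu_N$, or of its average over $\theta$, has an atom of mass at least $\frac12$ at the origin.

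On the other hand, by Theorem~\ref{thm-Main}(i) the Ces\`aro means of $\nu_N$ converge to $\nu$ for almost every $\theta$, and so do their averages over $\theta$. As $\nu$ has no atoms, the averaged sequence diverges, and $\nu_N$ diverges for almost every $\theta$. By the rotation property, it diverges for every $\theta$.
\hfill $\Box$

\subsection{Two decoupled chains}

The last example is modelled on the direct sums used in \cite{KS} to violate Hypothesis~D.

\begin{example}
\label{ex-Block}
{\rm
Let $L=2$, $V_n=0$, $R_n=\diag(1,s^{-1})$ and $T_n=\diag(1,s)$ with $s>1$. Then $H_N$ is similar to two copies of the discrete Laplacian, and $\nu_N$ converges to the arcsine law on $[-2,2]$. If $\gamma$ denotes the Green function of this interval with pole at infinity, the Lyapunov exponents are $\pm\gamma$ and $\pm\gamma-\log s$. Therefore
$$
g\;=\;\max\{2\gamma,\log s\}\;,\qquad\Lambda\;=\;\{2\gamma=\log s\}\;.
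$$
Thus $\Lambda$ is an ellipse which carries $\nu$, and $\nu_N$ does not approach $\nu$ along any subsequence. The function $h$ of Proposition~\ref{prop-Dichotomy} equals $g$ outside of the ellipse and $g_*$ inside. This shows that connectedness cannot be omitted from Theorem~\ref{thm-Block}, and that Theorem~\ref{thm-Main} is specific to $L=1$.
}
\hfill $\diamond$
\end{example}

\end{document}
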